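\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\FPTAS}{\textup{\textsf{FPT-AS}}\xspace}
\newcommand{\yin}{\textup{\textsf{Yes}}-instance\xspace}
\newcommand{\satcc}{\textup{\textsc{CC-MaxSAT}}\xspace}
\newcommand{\maxcov}{\textup{\textsc{Maximum Coverage}}\xspace}
\newcommand{\mfsat}{\textup{\textsc{(M,\,F)-MaxSAT}}\xspace}
\newcommand{\mfcov}{\textup{\textsc{(M,\,F)-MaxCov}}\xspace}

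\title{Satisfiability to Linear Constraints:\\ A Short Proof of the Approximation Scheme under\\ Fairness and Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \mfsat problem, the clauses of a CNF formula come in $r$ colors, and its variables form a matroid of rank $k$. The task is to set an independent set of variables to true so that at least $t_j$ clauses of each color $j$ are satisfied. Inamdar, Jain, Lokshtanov, Sahu, Saurabh and Upasana [ICALP 2024] gave a randomized FPT-approximation scheme for this problem on $d$-CNF formulas, with stated running time $(d\log k/\epsilon)^{\Oh(kr)}\cdot(m+n)^{\Oh(1)}$.

We give a short, self-contained proof of their theorem. We sample the variables once and let the first sampled variable that occurs positively in a clause own it. This replaces the number of satisfied clauses by a linear function, and what remains is to find an independent transversal. The argument needs no branching, no induction on $k$ and no representative families. It also gives more: the algorithm can be made deterministic, and it runs in time $d^k(1/\epsilon)^{\Oh(kr)}\cdot(m+n)^{\Oh(1)}$, which is single-exponential in $k$. The same lemmas recover the reduction of Inamdar et al.\ from satisfiability to coverage, and their scheme for $K_{d,d}$-free instances.
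\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \satcc consists of a CNF formula with $n$ variables and $m$ clauses, and a budget $k$. At most $k$ variables may be set to true, and as many clauses as possible should be satisfied. If the formula has no negative literals, we can read variables as sets and clauses as elements, and we get \maxcov. Both problems can be approximated within $1-1/e$ in polynomial time~\cite{Sviridenko}. Under Gap-ETH, no better constant is possible even in time $f(k)(m+n)^{\Oh(1)}$~\cite{CGKLL}. An FPT-approximation scheme (\FPTAS), which achieves the ratio $1-\epsilon$ in time $f(k,\epsilon)(m+n)^{\Oh(1)}$, therefore calls for a restriction on the input.

\subsection{Schemes for Sparse Instances}

The most studied restriction bounds the length of every clause by $d$. For \maxcov, this says that every element has frequency at most $d$. Marx~\cite{Marx} gave an \FPTAS for $d=2$, and Skowron and Faliszewski~\cite{SF} gave one with parameter dependence $(d/\epsilon)^{\Oh(k)}$ for every $d$; see also Manurangsi~\cite{Man19}. Jain et al.~\cite{Jain} treated the larger class of $K_{d,d}$-free instances, in which no $d$ variables occur together in $d$ clauses.

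Two kinds of side constraints have been added to the coverage problem. A \emph{matroid constraint} requires the chosen sets to be independent in a matroid of rank $k$. Sellier~\cite{Sellier} showed that the bound $(d/\epsilon)^{\Oh(k)}$ survives in this setting. \emph{Fairness constraints} split the elements into $r$ colors, each with its own demand. For these, Bandyapadhyay, Friggstad and Mousavi~\cite{BFM} gave an \FPTAS when $d=2$.

\subsection{Combining Matroid and Fairness Constraints}

Inamdar et al.~\cite{IJLSSU} introduced the following problem, which has both kinds of constraints and allows negative literals. We identify an assignment with its set $S$ of true variables, and write $\sat_j(S)$ for the number of clauses of color $j$ that it satisfies.

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\mfsat\\
\textbf{Input.} A CNF formula on a set $V$ of variables, a partition of its clauses into $r$ colors, demands $t_1,\dots,t_r\in\mathbb{N}$, and an independence oracle for a matroid $\cM$ on $V$ of rank at most $k$.\\
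\textbf{Question.} Is there an independent set $S\subseteq V$ with $\sat_j(S)\ge t_j$ for all $j\in[r]$?
\end{tcolorbox}

Such a set is a \emph{solution}. A \emph{$(1-\epsilon)$-approximate solution} is an independent set $S$ with $\sat_j(S)\ge(1-\epsilon)t_j$ for all $j$. The special case without negative literals is called \mfcov.

The main theorem of~\cite{IJLSSU} (Theorem~1.6; we use the numbering of the arXiv version) states that on $d$-CNF formulas a $(1-\epsilon)$-approximate solution can be found, with constant probability, in time $(d\log k/\epsilon)^{\Oh(kr)}\cdot(m+n)^{\Oh(1)}$. We give a simpler proof, which yields the theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $0<\epsilon\le 1/2$. There is a deterministic algorithm that, given a \yin of \mfsat with at most $d$ literals per clause, finds a $(1-\epsilon)$-approximate solution in time $d^k(1/\epsilon)^{\Oh(kr)}\cdot(m+n)^{\Oh(1)}$.
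\end{theorem}

This contains Theorems~1.3--1.6 of~\cite{IJLSSU}. It also answers two questions from the conclusion of that paper: whether the scheme for fair coverage with bounded frequency can be derandomized, and whether it can be made single-exponential in $k$.

Two further results of~\cite{IJLSSU} follow from the same lemmas. The first is the reduction from satisfiability to coverage (Theorem~1.1 there), to which we add a deterministic version. The second is the scheme for $K_{d,d}$-free instances (Theorem~7.1 there).

\begin{theorem}[Informal]\label{thm:red-informal}
\mfsat on arbitrary formulas reduces to \mfcov, preserving $(1-\epsilon)$-approximate solutions. The reduction can either produce one instance in polynomial time and succeed with probability at least $\frac12(\frac{\epsilon}{2r})^k$, or produce $\Oh(r/\epsilon)^k\cdot n^2$ instances deterministically.
\end{theorem}

\begin{theorem}\label{thm:kdd}
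There is a randomized algorithm that, given a $K_{d,d}$-free \yin of \mfsat, finds a $(1-\epsilon)$-approximate solution with probability at least $1-1/e$ in time $2^{\Oh(k^3rd/\epsilon)}\cdot(m+n)^{\Oh(1)}$.
\end{theorem}

\subsection{Related Results}

The closest later work is by Kundu, Saha, Saurabh and Upasana~\cite{KSSU}. They extend a branching framework for instances of bounded semi-ladder index to weighted \mfsat. This gives a second proof that the problem has an \FPTAS on $d$-CNF formulas, and it covers a class of inputs larger than ours. Their scheme is randomized and has parameter dependence $(rk/\epsilon)^{\Oh(\Gamma rk)}$, where $\Gamma$ is within one of the semi-ladder index. They also derandomize the reduction from \satcc to \maxcov, with overhead $(k\log k/\epsilon)^{\Oh(k)}$. For a single color and a cardinality constraint, Manurangsi~\cite{Man24} gave a deterministic scheme and an approximate kernel for $K_{d,d}$-free formulas, and Kar, Saha and Sahu~\cite{KSS} classified the Boolean constraint languages that admit a scheme. Matroid problems with linear budget constraints have a literature of their own; see, for example,~\cite{GZ,DKS,DSS}.

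\section{Overview of the Proof}\label{sec:overview}

The difficulty in covering problems is overlap: the value of a variable depends on which other variables are chosen. The proof in~\cite{IJLSSU} first removes the negative literals, and then deals with overlap in a recursion of depth $k$. At each level it sorts the variables into buckets, guesses a bucket, computes a representative set, and samples from a distribution tailored to one representative. An induction with several cases then tracks a multiplicative and an additive error. (The choice of representatives also puts a factor $k^k$ into the running time derived in Theorem~7.2 there.)

\paragraph{Removing all overlap at once.}
Fix a solution $O$, and keep each variable in a set $R$ with probability $p=\epsilon/(2dr)$. With probability at least $p^k$, all of $O$ is kept. Given this, a clause contains a variable of $R\setminus O$ with probability at most $dp$. So in most of the clauses satisfied by $O$, the only sampled variables are those of $O$.

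We now give each clause to at most one sampled variable, and credit a set $S\subseteq R$ with the clauses that its members own. We also credit it with the clauses that are true because an unsampled variable is false. The credit is a linear function of $S$ plus a constant. It never exceeds the true value of $S$, and for $S=O$ it is close to the true value.

\paragraph{Solving the linear problem.}
With one color, the greedy algorithm for matroids now finishes the job. With $r$ colors, we guess how much each member of $O$ contributes to each color, in units of an $\epsilon/k$ fraction of the demand. There are only $\Oh(1/\epsilon)^{kr}$ guesses, because the contributions to a color have a prescribed sum. A guess determines a set of candidates for each member of $O$, and any independent transversal of these sets will do.

\paragraph{Sources of the ideas.}
Sampling a superset of $O$ to dispose of negative literals is the reduction of~\cite{IJLSSU}, and is akin to the random separation method of Cai, Chan and Chan~\cite{CCC}. Making one set responsible for each covered element is a familiar device in the analysis of covering algorithms, for instance in~\cite{SF}. Rounding weights and passing to matroid intersection is also standard; see~\cite{DSS} for a recent use. What we add is the observation that, on a sparse sample, the algorithm itself can fix the responsible variables in advance.

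Theorem~\ref{thm:main} is proved in full in Sections~\ref{sec:prelim}--\ref{sec:scheme}. Section~\ref{sec:ext} contains the two extensions.

\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{1,\dots,s\}$ and $w(S)=\sum_{v\in S}w(v)$, and $\var(C)$ denotes the set of variables of a clause $C$. We assume $k,d\ge1$ and $0<\epsilon<1$, and we fix an arbitrary order on $V$.

The rank of a set in $\cM$ can be computed greedily with the oracle. The rank function is monotone and submodular. An \emph{independent transversal} of $A_1,\dots,A_s\subseteq V$ is an independent set of $s$ distinct elements $v_1\in A_1,\dots,v_s\in A_s$. Matroid intersection~\cite{Edmonds} finds one in polynomial time. We can afford a factor $2^s$, so the classical deletion proof of Rado's theorem~\cite{Rado,Welsh} is enough, and we include it.

\begin{lemma}\label{lem:rado}
In time $2^s n^{\Oh(1)}$, one can find an independent transversal of $A_1,\dots,A_s$ or decide that there is none.
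\end{lemma}

\begin{proof}
Write $A(I)=\bigcup_{i\in I}A_i$. An independent transversal can exist only if
\begin{equation}\label{eq:rado}
\rank(A(I))\ge|I|\qquad\text{for all } I\subseteq[s],
\end{equation}
and we can test this condition in time $2^sn^{\Oh(1)}$. Suppose that it holds and that some $A_i$ has two distinct elements $x,y$. We claim that one of them can be deleted from $A_i$ without violating~\eqref{eq:rado}. Otherwise there are $I,J\subseteq[s]\setminus\{i\}$ such that $X=(A_i\setminus\{x\})\cup A(I)$ has rank at most $|I|$ and $Y=(A_i\setminus\{y\})\cup A(J)$ has rank at most $|J|$. Since $X\cup Y=A(I\cup J\cup\{i\})$ and $X\cap Y\supseteq A(I\cap J)$, submodularity gives the contradiction
\[
|I|+|J|\ \ge\ \rank(X\cup Y)+\rank(X\cap Y)\ \ge\ |I\cup J|+1+|I\cap J|.
\]
After at most $sn$ deletions every $A_i$ is a singleton. By~\eqref{eq:rado} with $I=[s]$, these singletons form an independent transversal.
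\end{proof}

\section{Reduction from \mfsat to Linear Constraints}\label{sec:reduction}

We start with the sampling step. Let $O\subseteq V$ have size at most $k$. Let $\cW_1,\dots,\cW_r$ be lists of subsets of $V\setminus O$, where repetitions are allowed and every subset has size at most $d$. Call a set $R\subseteq V$ \emph{good} if $O\subseteq R$ and, for every $j$, the set $R$ intersects at most $\epsilon|\cW_j|$ members of $\cW_j$. Part~(b) of the next lemma is needed only for derandomization.

\begin{lemma}\label{lem:sample}
Let $p=\epsilon/(2dr)$.
\begin{enumerate}
\item[(a)] If $R$ contains each variable independently with probability $p$, then $R$ is good with probability at least $p^k/2$.
\item[(b)] Given only $V$, $k$ and $p$, one can construct $\Oh(1/p)^k\cdot n^2$ sets, each in polynomial time, one of which is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any random set $R\supseteq O$ that contains each variable outside $O$ with probability at most $p$. In expectation it intersects at most $dp|\cW_j|=\epsilon|\cW_j|/(2r)$ members of $\cW_j$. By Markov's inequality and a union bound over $j$, it is good with probability at least $1/2$. For~(a), apply this after conditioning on the event $O\subseteq R$, which has probability at least $p^k$.

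For~(b) we use universal hashing~\cite{CW}. Let $V=\{0,\dots,n-1\}$ and $\ell=\lceil k/p\rceil$, and take a prime $P\in[n,2n]$. Consider the $\Oh(n^2)$ maps $h(x)=((ax+b)\bmod P)\bmod\ell$ with $0<a<P$ and $0\le b<P$. Output $h^{-1}(T)$ for every such $h$ and each of the $\Oh(1/p)^k$ sets $T\subseteq\{0,\dots,\ell-1\}$ of size at most $k$. For $x\ne y$ and random $a,b$, the pair $(ax+b,ay+b)$ is a uniform pair of distinct residues modulo $P$, so $\Pr[h(x)=h(y)]\le1/\ell$. Hence $R=h^{-1}(h(O))$ contains $O$, and contains any other variable with probability at most $k/\ell\le p$. So this set is good for some $h$, and it is among the sets we output.
\end{proof}

Next, we define the linear function associated with a set $R\subseteq V$.
\begin{itemize}
\item A clause is \emph{free} if it contains a literal $\neg x$ with $x\notin R$. Let $c_j$ be the number of free clauses of color $j$.
\item A clause that is not free is \emph{owned} by the first variable of $R$ that occurs positively in it, if there is one. For $v\in R$, let $w_j(v)$ be the number of clauses of color $j$ that $v$ owns.
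\end{itemize}
Given a solution $O$ of an instance with at most $d$ literals per clause, let $\cW_j$ list the sets $\var(C)\setminus O$ for the clauses $C$ of color $j$ that $O$ satisfies. In the next lemma and in Section~\ref{sec:scheme}, ``good'' refers to these lists.

\begin{lemma}\label{lem:linearize}
For every color $j$ and every $S\subseteq R$, we have $\sat_j(S)\ge c_j+w_j(S)$. If $R$ is good, then $c_j+w_j(O)\ge(1-\epsilon)t_j$.
\end{lemma}

\begin{proof}
The sum $c_j+w_j(S)$ counts, once each, the clauses of color $j$ that are free or owned by a member of $S$. Since $S\subseteq R$, all of them are satisfied by $S$.

Now let $R$ be good. At least $(1-\epsilon)t_j$ clauses $C$ of color $j$ are satisfied by $O$ and have no variable in $R\setminus O$. It suffices to show that each of them is counted in $c_j+w_j(O)$. If $O$ satisfies a literal $\neg x$ of $C$, then $x\notin O$, so $x\notin R$ and $C$ is free. Otherwise a variable of $O\subseteq R$ occurs positively in $C$. Then $C$ is free or has an owner, and an owner lies in $\var(C)\cap R\subseteq O$.
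\end{proof}

\section{An \FPTAS for \mfsat on $d$-CNF Formulas}\label{sec:scheme}

\subsection{Linear Constraints over a Matroid}

The following lemma solves the linear problem to any accuracy. We allow each constraint its own accuracy $1/q_j$, for use in Section~\ref{sec:kdd}.

\begin{lemma}\label{lem:linear}
Suppose we are given $R\subseteq V$ and, for each $j\in[r]$, weights $w_j\colon R\to\mathbb{N}$, a demand $b_j\ge0$ and an integer $q_j\ge2$. In time $2^k\prod_j(eq_j)^k$ times a polynomial in the input size, one can either find an independent set $S\subseteq R$ with $w_j(S)\ge(1-1/q_j)b_j$ for all $j$, or conclude that no independent set $O\subseteq R$ has $w_j(O)\ge b_j$ for all $j$.
\end{lemma}

\begin{proof}
Discard the constraints with $b_j=0$, and let $s=\rank(R)\le k$. The case $s=0$ is trivial, so let $s\ge1$ and put $u_j=b_j/(q_js)$. Try all matrices $(a_{ij})$ of nonnegative integers, with rows $i\in[s]$, in which column $j$ sums to $(q_j-1)s$. There are $\binom{q_js-1}{s-1}\le(eq_j)^k$ choices for column $j$. For each matrix, use Lemma~\ref{lem:rado} to look for an independent transversal $S$ of the sets
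\[
A_i=\{v\in R:\ w_j(v)\ge a_{ij}u_j\text{ for all }j\},\qquad i\in[s].
\]
Any such $S$ has $w_j(S)\ge(q_j-1)s\,u_j=(1-1/q_j)b_j$, and we return it.

Suppose that an independent set $O\subseteq R$ meets all demands. As the weights are nonnegative, we may extend it to a base $\{o_1,\dots,o_s\}$ of $R$. Then
\[
\sum_{i=1}^s\lfloor w_j(o_i)/u_j\rfloor\ \ge\ b_j/u_j-s\ =\ (q_j-1)s .
\]
So one of our matrices has $a_{ij}\le w_j(o_i)/u_j$ for all $i$ and $j$. For this matrix $o_i\in A_i$ for all $i$, and an independent transversal exists.
\end{proof}

\subsection{The Algorithm}

One round of the scheme is given as Algorithm~\ref{alg:round}.

\begin{algorithm}[ht]
\caption{One round for \mfsat on $d$-CNF formulas}\label{alg:round}
\begin{algorithmic}[1]
\State Put each variable into $R$ independently with probability $p=\epsilon/(2dr)$.
\State Compute $c_j$ and $w_j$ from $R$, and set $b_j=\max\{0,(1-\epsilon)t_j-c_j\}$ for each color $j$.
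\State Apply Lemma~\ref{lem:linear} with all $q_j=\lceil1/\epsilon\rceil$, and return the set $S$ if one is found.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any set $S$ returned by a round is independent, and Lemma~\ref{lem:linearize} gives
\[
\sat_j(S)\ \ge\ c_j+(1-\epsilon)b_j\ \ge\ (1-\epsilon)(c_j+b_j)\ \ge\ (1-2\epsilon)t_j
\]
for every color $j$. Fix a solution $O$. If $R$ is good, then $O\subseteq R$ and $w_j(O)\ge b_j$ for all $j$ by the same lemma, so the round does return a set.

By Lemma~\ref{lem:sample}(a), one of $\lceil2p^{-k}\rceil$ independent rounds has a good $R$ with probability at least $1-1/e$. For a deterministic algorithm, let $R$ range over the sets of Lemma~\ref{lem:sample}(b) instead. In both cases the running time is
\[
\Oh(dr/\epsilon)^k\cdot\Oh(1/\epsilon)^{kr}\cdot(m+n)^{\Oh(1)}\ \le\ d^k(1/\epsilon)^{\Oh(kr)}\cdot(m+n)^{\Oh(1)},
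\]
since $r\le2^r$ and $\epsilon\le1/2$. Running the algorithm with $\epsilon/2$ in place of $\epsilon$ completes the proof.
\end{proof}

\section{Further Extensions}\label{sec:ext}

In this section clauses may have any length. In an instance of \mfcov, we call the clauses \emph{elements} and write $\cov_j$ for $\sat_j$.

\subsection{Reduction from \mfsat to \mfcov}

The construction below is that of~\cite{IJLSSU}. Lemma~\ref{lem:sample} supplies both its analysis and its derandomization. Given an instance $\cI$ of \mfsat and $R\subseteq V$, delete the free clauses, all negative literals and all variables outside $R$. Restrict $\cM$ to $R$, and set the demands to $t'_j=\max\{0,\lceil t_j-c_j/(1-\epsilon)\rceil\}$. Call the resulting instance $\cJ_R$ of \mfcov. The precise form of Theorem~\ref{thm:red-informal} is as follows.

\begin{theorem}\label{thm:red}
Every $(1-\epsilon)$-approximate solution of $\cJ_R$ is a $(1-\epsilon)$-approximate solution of $\cI$. Let $\cI$ be a \yin and $p=\epsilon/(2r)$. Then $\cJ_R$ is a \yin with probability at least $p^k/2$ when $R$ is sampled as in Lemma~\ref{lem:sample}(a). It is also a \yin for at least one of the sets $R$ of Lemma~\ref{lem:sample}(b).
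\end{theorem}

\begin{proof}
The first assertion holds because $\sat_j(S)\ge c_j+\cov_j(S)$ for $S\subseteq R$. For the others, fix a solution $O$ of $\cI$. For each clause of color $j$ that contains a literal $\neg x$ with $x\notin O$, put one such singleton $\{x\}$ into $\cW_j$. Apply Lemma~\ref{lem:sample} with $d=1$, and let $R$ be good. Then $c_j\ge(1-\epsilon)|\cW_j|$. Every other clause satisfied by $O$ has all its negated variables in $O\subseteq R$. Such a clause is not free, and $O$ covers it in $\cJ_R$. Hence $\cov_j(O)\ge t_j-|\cW_j|\ge t_j-c_j/(1-\epsilon)$, and so $\cov_j(O)\ge t'_j$.
\end{proof}

For \satcc, take $r=1$, the uniform matroid, and $t_1$ equal to the optimum $\OPT_{\sat}$. The set system of $\cJ_R$ does not depend on $t_1$. With probability at least $\frac12(\epsilon/2)^k$, its optimum $\OPT_{\cov}$ is at least $t'_1$. In that case any choice of at most $k$ sets covering $(1-\epsilon)\OPT_{\cov}$ elements satisfies at least $(1-\epsilon)\OPT_{\sat}$ clauses. This is Theorem~1.1 of~\cite{IJLSSU}.

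\subsection{$K_{d,d}$-free Instances}\label{sec:kdd}

As in~\cite{IJLSSU}, we handle small demands by color coding~\cite{AYZ,Blaser}. For large demands we use, as in~\cite{Jain,IJLSSU}, a K\H{o}v\'ari--S\'os--Tur\'an count~\cite{KST} of the sets that heavily overlap a given set. One sample and one call to Lemma~\ref{lem:linear} then replace the recursion.

\begin{proof}[Proof of Theorem~\ref{thm:kdd}]
The instances $\cJ_R$ inherit $K_{d,d}$-freeness, so by Theorem~\ref{thm:red} it suffices to treat \mfcov. Fix a solution $O$, and discard the colors with $t_j=0$. Call color $j$ \emph{small} if $t_j\le2dk^2/\epsilon$, and \emph{large} otherwise. We express both kinds of colors by linear constraints.

\medskip\noindent\textbf{Small colors.}
Give each element of color $j$ an independent uniform label from $[t_j]$. With probability at least $t_j!/t_j^{t_j}\ge e^{-t_j}$, the elements covered by $O$ carry all $t_j$ labels. For each label, introduce a constraint with demand $1$ and $q=2$. In it, $v$ has weight $1$ if it covers an element of color $j$ with that label, and weight $0$ otherwise. A set $S$ with weight at least $1/2$ in all these constraints has $\cov_j(S)\ge t_j$.

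\medskip\noindent\textbf{Large colors.}
Let $N_j(v)$ be the set of elements of color $j$ covered by $v$, cut down to $t_j$ arbitrary elements if there are more. We still have $|\bigcup_{v\in O}N_j(v)|\ge t_j$. Put $\theta_j=\epsilon t_j/k^2>d$ and
\[
H_j(v)=\{u\ne v:\ |N_j(u)\cap N_j(v)|\ge\theta_j\}.
\]
The set $N_j(v)$ has at most $(et_j/d)^d$ subsets of size $d$. Each of them lies in fewer than $d$ sets $N_j(u)$, while for $u\in H_j(v)$ the set $N_j(u)$ contains at least $(\theta_j/d)^d$ of them. Hence $|H_j(v)|\le D:=\lceil d(ek^2/\epsilon)^d\rceil$.

Let $W$ be the set of variables outside $O$ that lie in $H_j(v)$ for some $v\in O$ and some large $j$. Then $|W|\le krD$. Apply Lemma~\ref{lem:sample}(a) to the single list $(W)$, with $1/2$ and $krD$ in the roles of $\epsilon$ and $d$. We get a random set $R$ that contains $O$ and avoids $W$ with probability at least $\frac12(4krD)^{-k}$. For $v\in R$, define
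\[
N'_j(v)=N_j(v)\setminus\bigcup\{N_j(u):\ u\in R\cap H_j(v),\ u\text{ precedes }v\},
\]
and introduce the constraint with $w_j(v)=|N'_j(v)|$, demand $t_j$ and $q_j=\lceil2/\epsilon\rceil$.

Suppose that $R$ contains $O$ and avoids $W$. Then $R\cap H_j(v)\subseteq O$ for all $v\in O$. So every element of $\bigcup_{v\in O}N_j(v)$ lies in $N'_j(v)$ for the first $v\in O$ whose set $N_j(v)$ contains it, and $w_j(O)\ge t_j$.

Conversely, let $R$ be arbitrary and let $u,v\in R$, with $u$ preceding $v$. The intersection $N'_j(u)\cap N'_j(v)$ is empty if $u\in H_j(v)$, and has fewer than $\theta_j$ elements otherwise. Every independent $S\subseteq R$ with $w_j(S)\ge(1-1/q_j)t_j$ therefore has
\[
\cov_j(S)\ \ge\ w_j(S)-\tbinom{k}{2}\theta_j\ \ge\ (1-\epsilon)t_j .
\]

\medskip\noindent\textbf{Running time.}
A round draws the labels and $R$, and applies Lemma~\ref{lem:linear} to all the constraints above. Any set it returns is a $(1-\epsilon)$-approximate solution. Let $T\le2rdk^2/\epsilon$ be the sum of the small demands. The round returns a set with probability at least $\frac12e^{-T}(4krD)^{-k}$, and takes time $2^k(2e)^{kT}\cdot\Oh(1/\epsilon)^{kr}\cdot(m+n)^{\Oh(1)}$. So $2^{\Oh(k^3rd/\epsilon)}$ rounds succeed with probability at least $1-1/e$, within the claimed time.
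\end{proof}

\section{Conclusion}

On a sparse random sample that contains a solution, the objective of \mfsat on $d$-CNF formulas can be replaced by a linear one at a small loss. This gives a short proof of the approximation scheme of Inamdar et al., and makes the scheme deterministic and single-exponential in $k$.

We leave two questions. Can the parameter dependence in Theorem~\ref{thm:main} be improved to $(dr/\epsilon)^{\Oh(k)}\cdot(1/\epsilon)^{\Oh(r)}$? The product $kr$ in our exponent comes only from Lemma~\ref{lem:linear}. Is there an equally short argument for the instances of bounded semi-ladder index treated in~\cite{KSSU}? There a set may heavily overlap arbitrarily many others, so the count in Section~\ref{sec:kdd} does not apply.

\end{document}
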